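# A least-norm proof that products of dense sets are piecewise Bohr

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beiglböck, Bergelson and Fish proved that the product of two sets of positive upper Banach density in a countable amenable group is piecewise Bohr, and hence piecewise syndetic. We give a self-contained proof of about a page. It uses no measure theory, ergodic theory or harmonic analysis, and it does not use Følner's theorem on difference sets. These are replaced by one elementary fact: the vectors of least norm in a weakly compact subset of a Hilbert space form a norm-compact set. The proof applies to every discrete amenable group.

## 1. The theorem

Let $G$ be a discrete group. A *Følner net* is a net $(F_n)$ of nonempty finite subsets of $G$ such that $|gF_n\triangle F_n|/|F_n|\to0$ for every $g\in G$. The group is *amenable* if it has such a net. The *upper Banach density* of $A\subseteq G$ is then

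$$d^*(A)=\sup\Big\{\limsup_n \frac{|A\cap F_n|}{|F_n|} : (F_n)\text{ is a Følner net}\Big\}.$$

For countable $G$, Følner sequences give the same density, and they may be used in place of Følner nets throughout.

We use the following notions from [BBF].

- $T\subseteq G$ is *thick* if for every finite $E\subseteq G$ there is $r\in G$ with $Er\subseteq T$.
- $V\subseteq G$ is *syndetic* if $LV=G$ for some finite $L\subseteq G$.
- $V\subseteq G$ is a *Bohr set* if it contains a nonempty set $\tau^{-1}(O)$, where $\tau:G\to\Gamma$ is a homomorphism to a compact Hausdorff group and $O\subseteq\Gamma$ is open.
- A set is *piecewise Bohr* if it contains the intersection of a Bohr set and a thick set. *Piecewise syndetic* is defined in the same way.

The third definition agrees with the one in [BBF] because every such $\tau$ factors through the Bohr compactification. Bohr sets are syndetic: the open sets $\tau(g)O$, $g\in G$, cover the compact group $\overline{\tau(G)}$, so finitely many of them do.

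**Theorem.** *Let $G$ be a discrete amenable group, and let $A,B\subseteq G$ satisfy $d^*(A),d^*(B)>0$. Then there are a Bohr set $V$ and a thick set $T$ with $V\cap T\subseteq AB$. In particular, $AB$ is piecewise syndetic.*

For countable $G$, this is the main result of [BBF] (Theorems 2 and 3 there).

### Previous proofs

For $G=\mathbb Z$, Jin [J] proved piecewise syndeticity, and Bergelson, Furstenberg and Weiss [BFW] proved the piecewise Bohr property. The proof in [BBF] has three parts.

1. It constructs a set $D$ of positive density such that every finite subset of $DD^{-1}$ has a right translate in $AB$. This uses an averaging argument and a measure-theoretic intersectivity lemma.
2. It extends Følner's theorem [Fø] to show that $DD^{-1}$ contains a Bohr set up to a set of density zero. This uses the Furstenberg correspondence principle, the splitting of a unitary representation into compact and weakly mixing parts, and the mean ergodic theorem.
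3. It transfers the piecewise Bohr property from $DD^{-1}$ to $AB$.

The shortest route I know in the literature is Beiglböck's [Be]. He shortens part 1, using a measure on the Stone–Čech compactification and Fatou's lemma, and he quotes Følner's theorem for part 2. Griesmer [G] and Björklund and Fish [BF] give ergodic proofs that also treat other notions of largeness. Conant [C] proves Følner's theorem for all amenable groups, using Grothendieck's double-limit theorem and the Ellis–Nerurkar theory of weakly almost periodic flows. He also notes that Hrushovski's stabilizer theorem gives enough for part 2.

For piecewise syndeticity alone there are further short proofs, by Di Nasso [D] in $\mathbb Z$, and by Di Nasso and Lupini [DL] and Banakh [Ba1] in all amenable groups. Those arguments do not produce a Bohr set.

### What is new

The new step obtains the Bohr set directly, by minimizing the norm on a weak orbit closure. This removes part 2, the deepest part of the argument, and no other structure theorem takes its place. The set $D$ is also unnecessary, so only a double count remains of part 1. The only results we quote are standard compactness facts: Tychonoff's theorem, weak compactness of closed balls in Hilbert space, and the Arzelà–Ascoli theorem.

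Countability plays no role. Conant [C, §4.3] remarks that the uncountable case appears to be open, and the Theorem covers that case. However, a finite-embeddability form is stated without a countability hypothesis in [Ba2], so my claim of novelty concerns the proof.

Two elementary ideas are retained from [BBF] and proved in full below: the double count in Step 1 (their Lemmas 3.3 and 4.2) and the use of a cluster point in Step 3 (their Lemma 5.4). Working directly with the finite sets from Step 1 parallels the hyperfinite argument of [DL]. The Lemma below rests on the classical fact that the weak and norm topologies agree on a sphere in Hilbert space. Selecting elements of least norm is an old device in the theory of almost periodicity, going back to Favard [Fa]. The existence of almost periodic vectors in weak orbit closures also follows from the Jacobs–de Leeuw–Glicksberg theory [dLG], which we do not use.

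## 2. The proof

**Lemma.** *Let $X$ be a nonempty weakly compact subset of a real Hilbert space. Then the set $K$ of vectors of least norm in $X$ is nonempty and norm-compact.*

*Proof.* Let $\rho=\inf_{x\in X}\|x\|$. The sets $\{x\in X:\|x\|\le r\}$ with $r>\rho$ are nested, nonempty and weakly compact. Their intersection $K$ is therefore nonempty and weakly compact. For $x,y\in K$,

$$\|x-y\|^2=2\rho^2-2\langle x,y\rangle,$$

and the right side is weakly continuous in $x$ for fixed $y$. So the weak and norm topologies agree on $K$. ∎

*Proof of the Theorem.* Fix $0<\alpha<d^*(A)$ and $0<\beta<d^*(B)$.

**Step 1: a double count.** Choose a Følner net $(F_n)$ such that $A_n=A\cap F_n$ satisfies $|A_n|\ge\alpha|F_n|$ for all $n$.

Fix $n$. For any finite $\Phi\subseteq G$ and any $a\in G$,

$$|aB\cap\Phi|\ge|B\cap\Phi|-|a^{-1}\Phi\triangle\Phi|.$$

Since $d^*(B)>\beta$ and $A_n$ is finite, there is thus a nonempty finite $\Phi$ with $|aB\cap\Phi|\ge\beta|\Phi|$ for every $a\in A_n$. By averaging over $\Phi$, some $t_n\in\Phi$ lies in $aB$ for at least $\beta|A_n|$ elements $a\in A_n$. So the set

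$$C_n=\{a\in A_n:t_n\in aB\}\subseteq F_n$$

satisfies $|C_n|\ge\alpha\beta|F_n|$. If $a$ and $ga$ both lie in $C_n$, then $gt_n\in gaB\subseteq AB$. Hence, for all $g\in G$,

$$gC_n\cap C_n\ne\emptyset\quad\Longrightarrow\quad gt_n\in AB. \tag{1}$$

**Step 2: a vector of least norm.** Consider the families of indicator functions $c=(1_{C_n})_n$ and $u=(1_{F_n})_n$. On the real linear span of their translates $gc=(1_{gC_n})_n$ and $gu=(1_{gF_n})_n$, $g\in G$, put

$$\langle x,y\rangle=\lim_n\frac1{|F_n|}\sum_{h\in G}x_n(h)y_n(h).$$

When $x$ and $y$ are among these translates, the terms of this net lie in $[0,1]$. By Tychonoff's theorem, we may pass to a subnet along which all the limits exist. (For countable $G$, a diagonal subsequence suffices.)

The form is symmetric, positive semidefinite and invariant under left translation. Factoring out null vectors and completing gives a Hilbert space on which $G$ acts by linear isometries. In this space,

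$$\langle gc,c\rangle=\lim_n\frac{|gC_n\cap C_n|}{|F_n|},\qquad \|c\|\le1,\qquad \langle c,u\rangle\ge\alpha\beta,\qquad gu=u. \tag{2}$$

The last identity holds because $\|gu-u\|^2=\lim_n|gF_n\triangle F_n|/|F_n|=0$.

Let $X$ be the weak closure of the orbit $Gc$. It is weakly compact and $G$-invariant. Its set $K$ of vectors of least norm is also $G$-invariant, and by the Lemma $K$ is nonempty and norm-compact.

By (2), we have $\langle x,u\rangle\ge\alpha\beta$ for all $x\in Gc$, and hence for all $x\in X$. So $0\notin X$. Take any $w_0\in K$. Since $\langle w_0,w_0\rangle>0$ and $w_0$ is in the weak closure of $Gc$, there is $g_0\in G$ with $\langle w_0,g_0c\rangle>0$. Put $w=g_0^{-1}w_0\in K$, and fix any $\varepsilon$ with

$$0<2\varepsilon\le\langle w,c\rangle. \tag{3}$$

**Step 3: the thick set and the Bohr set.** Let $E\subseteq G$ be finite, and put $E^+=\{g\in E:\langle gw,c\rangle>0\}$. The set

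$$\{x:\langle gx,c\rangle>0\text{ for all }g\in E^+\}$$

is a weak neighbourhood of $w\in X$, so it contains $sc$ for some $s\in G$. By (2), there is a single $n$ such that $gsC_n\cap C_n\neq\emptyset$ for all $g\in E^+$. By (1), the element $r_E=st_n$ satisfies

$$g\in E,\ \ \langle gw,c\rangle>0\quad\Longrightarrow\quad gr_E\in AB. \tag{4}$$

Order the finite sets $E$ by inclusion. The net $(r_E^{-1}w)_E$ lies in $K$, so it has a cluster point $z\in K$ in the norm topology. Call $E$ *good* if $\|r_Ez-w\|<\varepsilon$. Since $\|r_Ez-w\|=\|z-r_E^{-1}w\|$, every finite set is contained in a good set. Define

$$T=\bigcup_{E\text{ good}}Er_E,\qquad V=\{h\in G:\langle hz,c\rangle>\varepsilon\}.$$

Then $T$ is thick. For good $E$ and any $g\in G$, Cauchy–Schwarz gives

$$|\langle gr_Ez,c\rangle-\langle gw,c\rangle|\le\|r_Ez-w\|<\varepsilon. \tag{5}$$

*The set $V$ is Bohr.* It is nonempty, because (3) and (5) with $g=1$ give $r_E\in V$ for every good $E$. By Arzelà–Ascoli, the isometries of the compact metric space $K$ form a compact group $\Gamma$ in the uniform topology. The action on $K$ is a homomorphism $G\to\Gamma$, and $V$ is the preimage of the open set $\{\sigma\in\Gamma:\langle\sigma(z),c\rangle>\varepsilon\}$.

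*We have $V\cap T\subseteq AB$.* Let $h\in V\cap T$, and write $h=gr_E$ with $E$ good and $g\in E$. Then $\langle gr_Ez,c\rangle>\varepsilon$, so $\langle gw,c\rangle>0$ by (5). By (4), $h\in AB$. ∎

## 3. Two complements

The proof of the Theorem is complete. This section shows that the same construction gives the known quantitative refinement, and it recovers the remaining theorem of [BBF]. Both use the following observation:

$$\text{if $L$ is finite, $LV=G$ and $T$ is thick, then $L(V\cap T)$ is thick.} \tag{6}$$

To see this, let $E$ be finite and choose $r$ with $L^{-1}Er\subseteq T$. Every $h\in Er$ equals $lv$ for some $l\in L$ and $v\in V$, and then $v=l^{-1}h\in T$.

### The number of translates

Di Nasso and Lupini [DL] showed that $LAB$ is thick for some $L$ with $|L|\le 1/(d^*(A)d^*(B))$. See [BF] for further quantitative results in countable groups. The packing argument used in [DL] applies directly to our set $V$.

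**Proposition 1.** *In the Theorem, $V$ can be chosen so that $LV=G$ for some $L$ with $|L|\le k:=\lfloor 1/(d^*(A)d^*(B))\rfloor$. Consequently $LAB$ is thick.*

*Proof.* Choose $\alpha,\beta$ in the proof above so that $(k+1)\alpha\beta>1$. Put

$$\gamma=\langle c,u\rangle=\|c\|^2\in[\alpha\beta,1],\qquad \delta=\frac{\gamma((k+1)\gamma-1)}{k}\in(0,\gamma].$$

Since $\|u\|=1$, any $g_0,\dots,g_k\in G$ satisfy

$$(k+1)^2\gamma^2=\Big\langle\sum_i g_ic,u\Big\rangle^2\le\Big\|\sum_i g_ic\Big\|^2=(k+1)\gamma+\sum_{i\ne j}\langle g_ic,g_jc\rangle.$$

So $\langle g_ic,g_jc\rangle\ge\delta$ for some $i\neq j$.

Let $L\subseteq G$ be maximal subject to $\langle lc,l'c\rangle<\delta$ for all distinct $l,l'\in L$. Then $|L|\le k$. By maximality and because $\gamma\ge\delta$, we have $\max_{l\in L}\langle x,lc\rangle\ge\delta$ for every $x\in Gc$. This condition is weakly closed, so it holds for every $x\in X$.

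Choose $\varepsilon<\delta$ in (3). Given $h\in G$, take $x=hz$ to find $l\in L$ with $\langle l^{-1}hz,c\rangle>\varepsilon$. Thus $h\in LV$. The last assertion follows from (6). ∎

### The abelian characterization

This is Theorem 4 of [BBF]. The elementary converse direction follows their argument.

**Proposition 2.** *A subset $P$ of a countable abelian group $G$ is piecewise Bohr if and only if it contains $A+B$ for some $A,B$ of positive upper Banach density.*

*Proof.* One direction is the Theorem. For the other, suppose $P\supseteq\tau^{-1}(O)\cap T$, where $\tau$ and $O$ are as in the definition of a Bohr set and $T$ is thick.

Pick $v\in\tau^{-1}(O)$. Choose open neighbourhoods $O_1$ of $\tau(v)$ and $O_2$ of the identity with $O_1O_2\subseteq O$. The Bohr sets $V_i=\tau^{-1}(O_i)$ satisfy $V_1+V_2\subseteq\tau^{-1}(O)$.

Let $E_1\subseteq E_2\subseteq\cdots$ be finite sets with union $G$. Choose $a_1,b_1,a_2,b_2,\dots$ in this order so that $(E_i+a_i)+(E_j+b_j)\subseteq T$ for all $i,j$. This is possible because each choice only has to translate one finite set into $T$. The sets $T_1=\bigcup_i(E_i+a_i)$ and $T_2=\bigcup_j(E_j+b_j)$ are thick, and $T_1+T_2\subseteq T$.

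Put $A=V_1\cap T_1$ and $B=V_2\cap T_2$, so that $A+B\subseteq P$. By (6), $L+A$ is thick for some finite $L$. Hence every nonempty finite set has a translate in which $A$ has relative density at least $1/|L|$. Translating the terms of a Følner sequence gives $d^*(A)\ge1/|L|>0$. The same argument applies to $B$. ∎
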